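# The obstacle number: ∃ℝ-completeness and a linear lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a graph has obstacle number at most $h$ is $\exists\mathbb R$-complete for every fixed $h\ge1$. The problem was not known to be NP-hard, even with $h$ part of the input. In fact, it is $\exists\mathbb R$-hard to distinguish $N$-vertex graphs of obstacle number $1$ from graphs of obstacle number $\Omega(\log N)$. We also show that some $n$-vertex graphs need $n/25$ obstacles, improving the bound $\Omega(n/\log\log n)$, and that the maximum obstacle number of $n$-vertex bipartite graphs is $\Theta(n)$.

## 1. Introduction

An *obstacle representation* of a graph $G$ places its vertices in the plane, no three on a line, outside a family of pairwise disjoint closed simple polygons called *obstacles*. Two vertices must be adjacent exactly when the segment between them meets no obstacle. The *obstacle number* $\operatorname{obs}(G)$ is the least number of obstacles in such a representation. Requiring convex obstacles gives the *convex obstacle number* $\operatorname{obs}_c(G)$. An *outside-obstacle representation* has a single obstacle, which lies in the unbounded face of the straight-line drawing of $G$. These notions are due to Alpert, Koch and Laison [1].

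We address two basic questions: how hard is the obstacle number to compute, and how large can it be?

### Complexity

NP-hardness was known for variants of the problem:

- a plane drawing is prescribed (Johnson and Sarıöz [11]);
- the graph is to be chosen between two given graphs (Chaplick, Lipp, Park and Wolff [6]);
- the obstacle is prescribed (Balko, Chaplick, Ganian, Gupta, Hoffmann, Valtr and Wolff [2]).

The complexity of the obstacle number itself, including the case of one obstacle, is stated as open in [2, 6] and in the $\exists\mathbb R$ compendium [16, CG-Open35]. Recall that $\exists\mathbb R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the existential theory of the reals.

**Theorem 1.**

(a) For every fixed $h\ge1$, deciding whether $\operatorname{obs}(G)\le h$ is $\exists\mathbb R$-complete. So is deciding whether $G$ has an outside-obstacle representation.

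(b) For every $\varepsilon>0$, it is $\exists\mathbb R$-hard to distinguish $N$-vertex graphs that have an outside-obstacle representation from those with $\operatorname{obs}(G)\ge(\frac12-\varepsilon)\log_2N$.

In particular, the obstacle number has no polynomial-time $o(\log N)$-approximation unless $\mathrm P=\mathrm{NP}=\exists\mathbb R$.

### Extremal bounds

Let $\operatorname{obs}(n)$ be the maximum obstacle number of an $n$-vertex graph. The lower bound was raised to $\Omega(n/\log n)$ by Mukkamala, Pach and Pálvölgyi [13], to $\Omega(n/(\log\log n)^2)$ by Dujmović and Morin [7], and to $\Omega(n/\log\log n)$ in [2]. A linear lower bound was known only for convex obstacles [2]. The authors of [2] remark that they know no way to extend their bound for general obstacles to graphs of bounded chromatic number.

In the other direction, Balko, Cibulka and Valtr [3] proved
$$\operatorname{obs}(G)\le(n-1)(\lceil\log_2\chi(G)\rceil+1).\tag{1}$$

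**Theorem 2.**

(a) For fixed $0<p<1$, with probability tending to $1$,
$$\operatorname{obs}(G(n,p))\ge\left(\tfrac12p^4(1-p)-o(1)\right)n.$$
Taking $p=4/5$ gives $\operatorname{obs}(n)\ge n/25$ for all large $n$.

(b) There is $c>0$ such that a uniformly random bipartite graph with two parts of size $n$ has obstacle number greater than $cn$ with probability tending to $1$. Hence, by (1), for every fixed $k\ge2$ the maximum obstacle number of $k$-colourable $n$-vertex graphs is $\Theta(n)$.

For unrestricted graphs, a logarithmic gap between Theorem 2 and (1) remains.

Finally, we treat convex obstacles. The next theorem uses a recent preprint on approximate graph colouring [14]. Theorems 1 and 2 do not depend on it.

**Theorem 3.** For every fixed $h\ge6$, it is NP-hard to distinguish $\operatorname{obs}_c(G)\le6$ from $\operatorname{obs}_c(G)>h$.

### Conventions

We identify vertices with points, and edges and non-edges with segments. We write $x(v)$ for the abscissa of $v$. The words *above* and *below* refer to the vertical direction.

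We use the standard fact (see [2]) that $\operatorname{obs}(G)\le h$ if and only if $G$ has a straight-line drawing in general position in which at most $h$ faces together meet every non-edge. Indeed, each obstacle lies in one face. Conversely, finitely many points of a face can be covered by a thickened polygonal tree inside that face.

## 2. Proof of Theorem 1

Given vertex positions and at most $h$ marked faces, a real RAM can check in polynomial time that every non-edge meets a marked face. Problems with polynomial-time real-RAM verifiers belong to $\exists\mathbb R$ [8]. This proves membership for both problems in (a). For the second, only the unbounded face may be marked.

For hardness, we encode a point–line configuration in a graph $G_0$ and repeatedly apply a simple graph operation. If the configuration is realizable, one obstacle always suffices. If it is not, each application forces one more obstacle.

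### 2.1 The reduction

Call a family $\mathcal S=(S_1,\dots,S_m)$ of nonempty subsets of $[n]$ *realizable* if there are points $p_1,\dots,p_n$ and non-vertical lines $\ell_1,\dots,\ell_m$ such that $p_i$ is strictly above $\ell_j$ when $i\in S_j$, and strictly below $\ell_j$ otherwise.

The next lemma is known for arbitrary half-planes [4, 18]. We include a proof for upper half-planes.

**Lemma 4.** Deciding realizability is $\exists\mathbb R$-hard.

*Proof.* Consider a simple arrangement of $m\ge3$ $x$-monotone pseudolines: any two cross exactly once, and no three meet. Number them from top to bottom at the far left. It is $\exists\mathbb R$-hard to decide whether there are straight lines with the same initial order and the same order of crossings along each line [12, 17].

Let $[n]$ index the cells of the arrangement, and let $S_j$ be the set of cells above pseudoline $j$. If the required straight lines exist, they realize $\mathcal S$.

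Conversely, take a realization of $\mathcal S$. Three pseudolines $i<j<k$ determine seven cells. The only missing above/below pattern is $(-,+,-)$ if $i$ and $k$ cross below $j$, and $(+,-,+)$ if they cross above $j$. The same seven patterns occur for $\ell_i,\ell_j,\ell_k$. These lines therefore form a triangle and miss the same pattern. Hence $\ell_j$ has the middle slope, and $\ell_i\cap\ell_k$ lies on the prescribed side of $\ell_j$.

The slopes are thus monotone in the index. After reflecting in a vertical line if necessary, they are increasing. Every triple of lines now crosses in the prescribed order, and so does the whole arrangement. ∎

Given $\mathcal S$, let $B$ be the graph consisting of a clique $K=\{p_1,\dots,p_n\}$ and an independent set $L=\{e_1,\dots,e_m\}$, where $p_ie_j$ is an edge exactly when $i\in S_j$.

The graph $G_0$ consists of two disjoint copies $(K^1,L^1)$ and $(K^2,L^2)$ of $B$, together with a vertex $f$ whose neighbourhood is $L^1\cup L^2$.

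Write $+$ for disjoint union and $\vee$ for the join, which adds all edges between its two operands. For $t\ge1$, define
$$G_t=(G_{t-1}+G_{t-1})\vee(G_{t-1}+G_{t-1}).$$
Each $G_t$ is connected and has $4^tN_0$ vertices, where $N_0=2n+2m+1$.

**Proposition 5.** If $\mathcal S$ is realizable, then every $G_t$ has an outside-obstacle representation.

**Proposition 6.** If $\mathcal S$ is not realizable, then every obstacle representation of $G_t$ has at least $t$ obstacles in bounded faces.

These propositions imply Theorem 1. For (a), use $G_{h+1}$, or $G_1$ for outside-obstacle representations. For (b), take $t=\lceil\varepsilon^{-1}\log_2N_0\rceil$. Then $N=4^tN_0$ is polynomial in $N_0$, and $\log_2N\le(2+\varepsilon)t$. Thus $t\ge(\frac12-\varepsilon)\log_2N$.

### 2.2 Realizable families: proof of Proposition 5

A *spike representation* of a graph consists of its vertices and finitely many further points, called *tips*, all with distinct abscissae, such that:

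- for each non-edge $uv$, some tip with abscissa between $x(u)$ and $x(v)$ is strictly above $uv$;
- for each edge $uv$, every such tip is strictly below $uv$.

These conditions survive small perturbations, so we may assume general position. Place a horizontal bar below all the points, and attach to it a sufficiently thin vertical tooth reaching each tip. The resulting polygon lies in the unbounded face and meets exactly the non-edges. It therefore suffices to give spike representations.

**The graph $G_0$.** Take a realization of $\mathcal S$. After a vertical shear, all the lines have negative slope. Translate the configuration to the right and far upwards, and perturb it slightly. We may then assume that:

- the points $p_i$ have positive coordinates and distinct abscissae;
- the lines $\ell_j$ meet the $x$-axis at distinct points, all to the right of every $p_i$.

Place $e_j$ where $\ell_j$ meets the $x$-axis. Choose $\xi$ with $\max_i x(p_i)<\xi<\min_j x(e_j)$.

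Put $f=(0,Y)$, and let $\lambda$ be the line through $f$ and $(\xi,0)$. Choose $Y$ so large that $f$ is above every $\ell_j$ and every $p_i$ is below $\lambda$. Every $e_j$ is above $\lambda$.

For a small $\delta>0$, put a tip $\tau_0$ on $\lambda$ at abscissa $\delta$. For each $j$, put a tip $\tau_j$ on $\ell_j$ at abscissa $x(e_j)-\delta$. Reflect all of this in the $y$-axis to obtain the second copy of $B$ and its tips.

As $\delta\to0$, we have $\tau_0\to f$ and $\tau_j\to e_j$. So, for small $\delta$ and $k\ne j$, a segment from $f$ or $p_i$ to $e_k$ either ends to the left of $\tau_j$ or passes strictly above it. We can now check all pairs.

- No tip has its abscissa between those of two clique vertices of the same copy.
- The tip $\tau_j$ is below $p_ie_j$ if $p_i$ is above $\ell_j$, and is above $p_ie_j$ otherwise.
- If $x(e_k)<x(e_j)$, then $\tau_j$ is above $e_ke_j$.
- The tip $\tau_0$ is above $fp_i$. Both $\tau_0$ and $\tau_j$ are below $fe_j$.
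- The tip $\tau_0$ is higher than every vertex except $f$, so it is above every segment between the two copies of $B$.

This is a spike representation of $G_0$.

**Disjoint unions and joins.** Given spike representations of two graphs, scale and translate them horizontally into the strips $-2<x<-1$ and $1<x<2$. Adding a very high tip on the $y$-axis represents the disjoint union.

To represent the join, instead apply the map
$$(x,y)\mapsto(x,\,|x|+\eta y)$$
with small $\eta>0$. On each strip this map is affine and preserves the vertical order, so both representations stay valid. Let $u,v$ be vertices in different strips. For $\eta=0$, all vertices and tips lie on the graph of $|x|$, so every tip with abscissa between $x(u)$ and $x(v)$ is strictly below $uv$. This remains true for small $\eta>0$.

Proposition 5 follows by induction on $t$. ∎

### 2.3 Non-realizable families: proof of Proposition 6

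Fix an obstacle representation of a graph $G$. For a vertex set $U$, let $\operatorname{enc}(U)$ be the set of obstacles that lie in bounded faces of the drawing of $G[U]$. These obstacles lie in the interior of $\operatorname{conv}U$. Moreover, $U\subseteq U'$ implies $\operatorname{enc}(U)\subseteq\operatorname{enc}(U')$.

Call a vertex $o$ an *apex* of a vertex set $W$ if $o\notin\operatorname{conv}W$ and $o$ is adjacent to every vertex of $W$. Given an apex, choose affine coordinates $(X,Y)$ with origin $o$ and with $W$ in the half-plane $Y>0$. On this half-plane, use the *apex coordinates*
$$(x,y)=(X/Y,\;1/Y).$$
This projective change of coordinates preserves segments and convex hulls. Moving towards $o$ becomes moving vertically upwards. By general position, the vertices of $W$ have distinct abscissae.

In apex coordinates, call a segment *covered* if each of its points lies on or above some edge of $G[W]$.

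**Lemma 7.** Every covered non-edge of $G[W]$ meets an obstacle of $\operatorname{enc}(W\cup\{o\})$.

*Proof.* The non-edge contains a point $q$ of some obstacle, and $q$ lies on or above an edge $ab$ of $G[W]$. In the original plane, this means that $q$ lies in the triangle $abo$. All three sides of this triangle are edges. The obstacle is connected and avoids them, so it lies inside the triangle. ∎

The next lemma supplies the first obstacle. Its first step is a version of the familiar "X-property" of terrain visibility.

**Lemma 8.** Suppose that $W$ induces $G_0$, that $o$ is an apex of $W$, and that $\operatorname{enc}(W\cup\{o\})=\emptyset$. Then $\mathcal S$ is realizable.

*Proof.* We work in $G[W]$, in apex coordinates. By Lemma 7, no non-edge is covered.

*Step 1. Let $bb'$ and $vw$ be edges on four distinct vertices that induce no other edge. If $x(b)<x(v)<x(b')$, then $x(b)<x(w)<x(b')$.*

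Suppose not. By symmetry, assume $x(w)>x(b')$. The non-edge $vb'$ is not covered, so $v$ is below the edge $bb'$, and $b'$ is below the edge $vw$. The two edges therefore cross at a point $q$, and $vw$ has the larger slope. The path $b,q,w$ is then the graph of a convex function, so it covers the non-edge $bw$. This is a contradiction.

*Step 2. In one of the two copies of $B$, every vertex $e\in L$ has all its non-neighbours in $K$ on the same side, left or right.*

Suppose this fails in the first copy. Then some $e\in L^1$ has non-neighbours $b,b'\in K^1$ with $x(b)<x(e)<x(b')$. The set $\{e,f\}\cup L^2\cup K^2$ induces a connected graph and contains no neighbour of $b$ or $b'$. By repeated use of Step 1, all its vertices have abscissae strictly between $x(b)$ and $x(b')$. In particular, $K^2$ has strictly smaller horizontal width than $K^1$.

A failure in the second copy gives the opposite inequality. So the statement cannot fail in both copies.

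*Step 3. The copy of $B$ from Step 2 gives a realization.*

We use the positions of $K$ as the points. Fix $e=e_j$ in this copy. If $e$ is adjacent to all of $K$, let $\ell_j$ be any line below $K$.

Otherwise, since all non-neighbours of $e$ in $K$ lie on one side of $e$, we can choose one of them, $b$, so that all the others are below the line $be$. Suppose that a neighbour $a\in K$ of $e$ were also below this line. The path $b,a,e$ consists of two edges and lies on or below the line. It would cover the non-edge $be$, which is impossible.

Hence all neighbours of $e$ in $K$ are strictly above the line $be$. Raising this line slightly gives $\ell_j$. ∎

The following lemma supplies each further obstacle.

**Lemma 9.** Let $U_1,U_2$ be disjoint vertex sets that induce connected graphs and have no edges between them. Let $o$ be an apex of $W=U_1\cup U_2$. Then it is impossible that
$$\operatorname{enc}(U_1)=\operatorname{enc}(U_2)=\operatorname{enc}(W\cup\{o\})\ne\emptyset.$$

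*Proof.* Suppose that the three sets equal the same nonempty set $\mathcal E$. Work in apex coordinates. By symmetry, assume that the leftmost vertex of $W$ belongs to $U_1$.

Let $I$ be the projection of $\operatorname{conv}U_2$ to the $x$-axis. Let $R$ be the set of points that lie in, or vertically below, $\operatorname{conv}U_2$. All obstacles of $\mathcal E$ lie in the interior of $R$. Since $G[U_2]$ is connected, every vertical line over $I$ meets an edge of $G[U_2]$, and it does so at a point of $R$.

Take a point $z$ of an obstacle in $\mathcal E$. In the original plane, $z$ lies in a bounded face of $G[U_1]$, so the ray from $z$ directed away from $o$ meets an edge of $G[U_1]$. In apex coordinates, this edge passes below $z$, and hence meets $R$.

The leftmost vertex of $U_1$ is not in $R$. Walk from it in $G[U_1]$ until an edge first meets $R$. This gives an edge of $G[U_1]$ with an endpoint $a\notin R$ and a point $q\in R$.

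We now find $u\in U_2$ such that the segment $au$ is covered and avoids the interior of $R$.

*Case 1: $x(a)\in I$.* Then $a$ is above a side $uu'$ of the upper convex hull of $U_2$. The segment $au$ lies over $I$ and on or above the line $uu'$, while $R$ lies on or below this line. So $au$ avoids the interior of $R$ and is covered by edges of $G[U_2]$.

*Case 2: $x(a)\notin I$.* Choose $u\in U_2$ such that all of $U_2$, and hence all of $R$, lies on or below the line $au$. Then $au$ avoids the interior of $R$. The part of $au$ over $I$ is covered by edges of $G[U_2]$. The remaining part is covered by $aq$, because $x(q)\in I$ and $q$ is on or below the line $au$.

In both cases, $au$ is a covered non-edge that meets no obstacle of $\mathcal E$. This contradicts Lemma 7. ∎

*Proof of Proposition 6.* We use induction on $t\ge1$. Take a representation of $G_t$, with vertex set $V=U_1\cup U_2\cup U_3\cup U_4$. Each $U_i$ induces $G_{t-1}$, and $U_1\cup U_2$ is completely joined to $U_3\cup U_4$.

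Let $o$ be a vertex of $\operatorname{conv}V$. By symmetry, assume $o\in U_3\cup U_4$. Then $o$ is an apex of $U_1\cup U_2$, and hence also of $U_1$.

For $t=1$, Lemma 8 gives $\operatorname{enc}(V)\supseteq\operatorname{enc}(U_1\cup\{o\})\ne\emptyset$.

For $t\ge2$, the induction hypothesis gives $|\operatorname{enc}(U_i)|\ge t-1\ge1$ for $i=1,2$. If $|\operatorname{enc}(V)|\le t-1$, then monotonicity forces
$$\operatorname{enc}(U_1)=\operatorname{enc}(U_2)=\operatorname{enc}(U_1\cup U_2\cup\{o\})\ne\emptyset,$$
contrary to Lemma 9. Hence $|\operatorname{enc}(V)|\ge t$. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

As in [7, 13], we take a union bound over order types. The *order type* of a labelled point set records the orientation of each triple. There are $2^{O(n\log n)}$ order types of $n$ points [9]. Our argument does not need to encode the boundaries of the obstacles.

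### 3.1 General graphs

Fix $n$ labelled points in general position. Call a pair $uv$ *inner* if there are points on both sides of the line $uv$. There are at least $\binom n2-n$ inner pairs.

Let $uv$ be inner, and let $\sigma\in\{+,-\}$ be a side of the line $uv$. Among the points on that side, let $w_\sigma$ minimize the angle $\angle vuw_\sigma$, and let $w'_\sigma$ minimize the angle $\angle uvw'_\sigma$.

The segments $uw_\sigma$ and $vw'_\sigma$ meet at a point $q_\sigma$. This is clear if $w_\sigma=w'_\sigma$. Otherwise, by minimality of the angles, the ray from $u$ through $w_\sigma$ meets the segment $vw'_\sigma$, and the ray from $v$ through $w'_\sigma$ meets the segment $uw_\sigma$. Both meeting points are the intersection of the two supporting lines, so they coincide.

The *kite* of $uv$ is the union of the triangles $uvq_+$ and $uvq_-$. The *guards* of $uv$ are the four distinct pairs $uw_+,uw_-,vw'_+,vw'_-$. The boundary of the kite is contained in the union of the guards, and the open segment $uv$ lies in the interior of the kite.

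**Lemma 10.** Each pair guards at most four inner pairs. Each point of the plane lies in the interior of at most $n$ kites.

*Proof.* If $uw$ guards $uv$, then $v$ and $w$ are consecutive in the cyclic order around $u$. Each endpoint of a pair thus accounts for at most two pairs that it guards.

The interior of the kite of $uv$ lies in the open sector at $u$ that contains $v$ and is bounded by the rays through the predecessor and the successor of $v$ around $u$. For fixed $u$, any point lies in at most two such sectors. Summing over $u$ counts each kite twice, which gives the bound $2n/2=n$. ∎

For a graph $G$ drawn on these points, let $T$ be the number of inner non-edges whose four guards are all edges.

Suppose that the drawing extends to a representation with $h$ obstacles, and choose one point in each obstacle. An obstacle that blocks a non-edge counted by $T$ meets the interior of its kite and avoids the boundary. So that kite contains a chosen point in its interior. By Lemma 10,
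$$T\le hn.\tag{2}$$

Now let $G=G(n,p)$. For a fixed placement of the vertices,
$$\mathbb E T\ge p^4(1-p)\left(\binom n2-n\right).$$
By Lemma 10, changing the status of one pair changes $T$ by at most $5$. The bounded differences inequality gives
$$\Pr\left[T\le\mathbb ET-n^{7/4}\right]\le\exp\left(-\frac{2n^{7/2}}{25\binom n2}\right)\le\exp\left(-\frac4{25}n^{3/2}\right).$$

The inner pairs and their guards depend only on the order type. A union bound over order types shows that, with probability tending to $1$, every placement satisfies
$$T\ge\left(\tfrac12p^4(1-p)-o(1)\right)n^2.$$
Together with (2), this proves part (a). For $p=4/5$, the constant is $128/3125>1/25$. ∎

### 3.2 Bipartite graphs

We use three known results.

1. The graph $F$ obtained from $K_{5,5}$ by deleting a perfect matching has obstacle number $2$ (Pach and Sarıöz [15]).
2. A $K_{5,5}$-free graph on $v$ vertices has $O(v^{9/5})$ edges (the Kővári–Sós–Turán theorem).
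3. Given $M$ lines and $1<r<M$, the plane can be subdivided into $O(r^2)$ possibly unbounded triangles, the interior of each meeting at most $M/r$ of the lines (the cutting lemma [5]).

Let $A,B,Z$ be disjoint point sets whose union is in general position and has distinct abscissae. A *block* is a product $A'\times B'\subseteq A\times B$ with $|A'|=|B'|=5$. It is *clean* if each $z\in Z$ is either above all $25$ lines $ab$ with $(a,b)\in A'\times B'$, or below all of them.

**Lemma 11.** There is a constant $c\in(0,1)$ such that, if $|A|=|B|=n$ and $2\le|Z|\le cn$, then there are at least $n^2/50$ pairwise disjoint clean blocks.

*Proof.* Put $h=|Z|$ and apply the standard point–line duality, which preserves above/below relations. The pairs $(a,b)$ become $n^2$ distinct *crossings* $a^*\cap b^*$. No crossing lies on a line $z^*$ with $z\in Z$.

Replace each $z^*$ by a bundle of $\lceil n/h\rceil$ parallel lines, all inside a strip around $z^*$ that contains no crossing. Together with the duals of $A\cup B$, this gives at most $4n$ lines. The cutting lemma with $r=h$ yields $O(h^2)$ triangles, the interior of each meeting at most $4n/h$ lines.

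Discard the $O(h^2)$ crossings that are corners of triangles. Assign every other crossing to a closed triangle containing it.

Fix a triangle. At most four bundles have all their lines passing through its interior. For every other $z$, all crossings in the triangle lie on the same side of $z^*$. We can therefore divide the crossings assigned to the triangle into at most $16$ classes, such that no line $z^*$ separates two crossings of one class.

A line through a non-corner point of the triangle either meets its interior or contains a side. Hence each class, viewed as a bipartite graph between $A$ and $B$, has at most $4n/h+3$ non-isolated vertices. Every $K_{5,5}$ in a class is a clean block.

Greedily remove edge-disjoint copies of $K_{5,5}$ from each class. The total number of pairs discarded or left over is
$$O\left(h^2+h^2(n/h)^{9/5}\right)=O\left(c^{1/5}n^2\right).$$
For small $c$, this is at most $n^2/2$. So at least $n^2/50$ blocks were removed. ∎

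Let $G$ be a uniformly random bipartite graph with parts $A,B$ of size $n$, and put $h=\lfloor cn\rfloor$. Consider all placements of $A$, $B$ and a set $Z$ of $h$ further points. Which blocks are clean depends only on the order type and the left-to-right order of these points. There are $2^{O(n\log n)}$ possibilities for these data.

For each possibility, fix a family of blocks as in Lemma 11. Its blocks induce copies of $F$ independently, each with probability at least $2^{-25}$. The probability that none does is $e^{-\Omega(n^2)}$. Hence, with probability tending to $1$, every placement has a clean block that induces $F$.

Suppose that such a graph $G$ has a representation with at most $h$ obstacles. Rotate it so that the vertices have distinct abscissae. Choose a generic set $Z$ of $h$ points containing a point of each obstacle, and take a clean block that induces $F$.

From each $z\in Z$, one of the two vertical rays misses the drawing of this copy of $F$. All obstacles therefore lie in the unbounded face of that drawing. This gives $\operatorname{obs}(F)\le1$, a contradiction. So $\operatorname{obs}(G)>cn$, which proves part (b). ∎

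## 4. Proof of Theorem 3

We use the following theorem from [14]: for every fixed $0<\delta<1/3$, it is NP-hard to distinguish $3$-colourable graphs from graphs in which every independent set contains less than a $\delta$ fraction of the vertices. In particular, for every fixed $k\ge3$, it is NP-hard to distinguish $\chi(D)\le3$ from $\chi(D)>k$.

Given a graph $D$ on $[n]$, define a graph $H$ as follows. Its vertices are the paths $abc$ of $D$ with $a<b<c$. Its edges join $abc$ to $bcd$. The graph $H$ is triangle-free, because the neighbours of $abc$ with a larger first entry all start with $b$ and are pairwise non-adjacent. Let $G$ be the complement of $H$.

The standard arc-colouring argument [10] gives
$$\chi(D)\le2^{2^{\chi(H)}}.\tag{3}$$
Indeed, given a proper colouring of $H$, label each edge $ab$ of $D$, where $a<b$, by the set of colours of the paths $abc$. Consecutive edges $ab,bc$ with $a<b<c$ get different labels. Then colour each vertex $a$ by the set of labels of the edges $ab$ with $b>a$. This colouring of $D$ is proper.

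**If $\operatorname{obs}_c(G)\le h$, then $\chi(H)\le3^h$.** We use the connection with circular arcs from [1]. For a convex obstacle $O$ and a vertex $u$, the unit vectors $\theta$ satisfying $\langle\theta,u\rangle>\max_{z\in O}\langle\theta,z\rangle$ form a nonempty arc. By convex separation, $uv$ misses $O$ exactly when the arcs of $u$ and $v$ intersect.

Since $H$ is triangle-free, no three arcs are pairwise disjoint. Choose any point of the circle. The arcs that miss it form a family of intervals, which can be pierced by two further points. Thus the pairs blocked by $O$ form a $3$-colourable graph. Taking the product of these colourings over all obstacles proves the claim.

**If $\chi(D)\le3$, then $\operatorname{obs}_c(G)\le6$.** Fix a proper $3$-colouring of $D$ and a triangle $r_1r_2r_3$. Consider the six points $q_{ij}=(2r_i+r_j)/3$ with $i\ne j$.

For each edge $ab$ of $D$ with $a<b$ and colours $i,j$ respectively, take the line directed from $r_i$ to $r_j$. Rotate it counterclockwise about $q_{ij}$ by a small angle $\theta_{ab}>0$, and call the result $\ell_{ab}$. We call $q_{ij}$ its *pivot*. Choose the angles generically, subject to $\theta_{ab}<\theta_{bc}$ for every path with $a<b<c$. Place the vertex $abc$ at $\ell_{ab}\cap\ell_{bc}$.

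This point lies after the pivot of $\ell_{ab}$ and before the pivot of $\ell_{bc}$. To see this, let $a,b,c$ have colours $i,j,k$.

- If $k\ne i$, the point is close to $r_j$, and the claim follows.
- If $k=i$, use coordinates with $r_i=(0,0)$ and $r_j=(1,0)$. The two lines are $y=s(x-\frac13)$ and $y=s'(x-\frac23)$ with $0<s<s'$. They meet at an abscissa greater than $2/3$, as required.

Thus, on each line $\ell_{bc}$, the pivot separates the vertices of the form $abc$ from those of the form $bcd$. None of the other five points $q_{ij}$ lies on this line. Two paths with no common edge have independently varying positions, so by genericity their segment misses all six points.

The six points therefore block exactly the edges of $H$. Enlarge them to small triangles and perturb the vertices into general position. This represents $G$ with six convex obstacles.

By (3), the condition $\chi(D)>2^{2^{3^h}}$ implies $\operatorname{obs}_c(G)>h$. Theorem 3 follows. ∎
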